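\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\stat}[1]{\textnormal{\textsc{#1}}}
\newcommand{\INV}{\stat{inv}}
\newcommand{\MAJ}{\stat{maj}}
\newcommand{\rMAJ}{r\stat{-maj}}
\newcommand{\Z}{\stat{z}}
\newcommand{\DEN}{\stat{den}}
\newcommand{\MAK}{\stat{mak}}
\newcommand{\MAD}{\stat{mad}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\mstc}{\mathrm{mstc}}
\newcommand{\Ine}{\mathrm{Ine}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\SM}{\mathfrak{S}_M}
\newcommand{\ST}{\mathfrak{S}_M^{\tau}}
\newcommand{\PM}{\mathcal{P}_M}

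\begin{document}
\begin{center}
{\LARGE\bf A short proof of the Mahonian and Euler-Mahonian
equidistributions for set partitions\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Number the blocks of a set partition in increasing order of their maxima, and
record for each element the number of its block. Liu showed that on the
resulting words the statistics $\INV$, $\MAJ$, $\MAJ_d$, $\rMAJ$, $\Z$, $\DEN$,
$\MAK$, $\MAD$ have a common distribution, as do the pairs $(\des,\MAJ)$,
$(\mstc,\INV)$, $(\exc,\DEN)$, $(\des,\MAK)$. We give a short proof that starts
from the definitions and assumes no equidistribution theorem. Six of the eight
statistics count inversions for an order on the alphabet that changes as the
word is read from right to left, and one induction treats all six.

\section{Introduction}
\subsection{Mahonian and Euler-Mahonian statistics}
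Fix a multiset $M=\{1^{k_1},\ldots,m^{k_m}\}$ of size $n$ with every
$k_i\ge1$, and list its elements as $a_1\le\cdots\le a_n$. We write $\SM$ for
the set of rearrangements of this list, $[m]$ for $\{1,\ldots,m\}$, and
$\chi(P)\in\{0,1\}$ for the truth value of a statement $P$. A \emph{descent} of
a word $w=w_1\ldots w_n$ is a position $i$ with $w_i>w_{i+1}$. The number of
descents is $\des(w)$ and their sum is $\MAJ(w)$. The number of
\emph{inversions}, or pairs $i<j$ with $w_i>w_j$, is $\INV(w)$.

MacMahon \cite{MacMahon} found that $\INV$ and $\MAJ$ have the same
distribution on $\SM$, and Foata \cite{Foata} explained this by a bijection.
Statistics with this distribution are called \emph{Mahonian}, and pairs
distributed like $(\des,\MAJ)$ are called \emph{Euler-Mahonian}. The other
statistics named in the abstract are defined in the sections that treat them.

\subsection{Set partitions}
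Order the blocks of a partition of $[n]$ by their maxima, and let $w_i$ be the
number of the block containing $i$. The partitions with block sizes
$k_1,\ldots,k_m$ then become the words of $\SM$ in which the last occurrences of
$1,\ldots,m$ appear from left to right. We denote this set of words by $\PM$.

Liu \cite{Liu22} discovered that eight Mahonian statistics and four
Euler-Mahonian pairs remain equidistributed on $\PM$. The proof takes seven
bijections of $\SM$ and shows that each preserves $\PM$. Its hardest part
concerns $\Z$, and follows individual letters through the iterated involutions
in a recursive bijection of Han \cite{Han92}. Liu \cite{Liu26} has since refined
most of these results to words with prescribed weak right-to-left minima. That
refinement fails for $\Z$ and does not include $\mstc$.

Here we compute the distribution instead. One counting lemma handles $\INV$,
$\MAJ$, $\MAJ_d$, $\Z$, $\rMAJ$ and $\DEN$, and the case of $\Z$ takes a
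paragraph. Three short arguments then give the pairs and the two remaining
statistics. No result from the literature is used without proof.

\section{Main results}
\subsection{Definitions and the main results}
The \emph{tail permutation} of $w\in\SM$ is what remains when only the last
occurrence of each letter is kept. The words with tail permutation $\tau$ form
the set $\ST$, so that $\tau=12\ldots m$ gives $\PM$. We call $\tau$
\emph{consecutive} if every set $\{\tau_1,\ldots,\tau_p\}$ is an interval of
integers. We shall prove all three main theorems of \cite{Liu22}. In them, $d$
and $r$ are arbitrary positive integers.

\begin{theorem}[Liu]\label{thm:M}
The statistics $\INV$, $\MAJ$, $\MAJ_d$, $\Z$, $\rMAJ$, $\DEN$, $\MAK$ and
$\MAD$ are equidistributed on $\PM$.
\end{theorem}

\begin{theorem}[Liu]\label{thm:EM}
The pairs $(\des,\MAJ)$, $(\mstc,\INV)$, $(\exc,\DEN)$ and $(\des,\MAK)$ are
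equidistributed on $\PM$.
\end{theorem}

\begin{theorem}[Liu]\label{thm:tau}
For consecutive $\tau$, the statistics $\INV$, $\MAJ$, $\MAJ_d$ and $\Z$ are
equidistributed on $\ST$.
\end{theorem}

The proof also yields the common distribution. Let
$[N]_q=1+q+\cdots+q^{N-1}$ and $[N]_q!=[1]_q\cdots[N]_q$. For any permutation
$\tau$ of $[m]$, put $b_0=0$, $C_0=1$ and
\begin{equation}\label{eq:C}
b_p=\sum_{i\le p}k_{\tau_i},\qquad
g_p=\sum_{i<p,\ \tau_i>\tau_p}k_{\tau_i},\qquad
C_p=\prod_{i=1}^{p}q^{g_i}\frac{[b_i-1]_q!}{[b_{i-1}]_q!\,[k_{\tau_i}-1]_q!}.
\end{equation}
The generating function in Theorem \ref{thm:tau} is $C_m$, and the one in
Theorem \ref{thm:M} is its case $\tau=12\ldots m$.

\begin{remark}
We claim no novelty for this product. For $\INV$ and $\MAJ$ it is an instance of
the hook formulas of Bj\"orner and Wachs \cite{BW}. For $\Z$, sums over words
with a prescribed order of last occurrences go back to Zeilberger and Bressoud
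\cite{ZB}.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:key} contains the counting lemma and the proof of Theorem
\ref{thm:tau}. Section \ref{sec:den} applies the lemma to $\rMAJ$ and $\DEN$.
Sections \ref{sec:exc} and \ref{sec:mstc} compare $(\des,\MAJ)$ with
$(\exc,\DEN)$ and with $(\mstc,\INV)$. Section \ref{sec:mak} treats $\MAK$ and
$\MAD$ and completes the proofs of Theorems \ref{thm:M} and \ref{thm:EM}.
Theorem \ref{thm:M} does not depend on Sections \ref{sec:exc} and
\ref{sec:mstc}.

\section{Equidistribution of {\large INV}, {\large MAJ}, {\large MAJ}$_d$ and
{\large Z} on $\ST$}\label{sec:key}
Whenever an index $i$ exceeds the length of a word $w$, we read $w_i$ as $m$.
The statistics of Kadell \cite{Kadell} and of Zeilberger and Bressoud \cite{ZB}
are
\[
\MAJ_d(w)=|\{(i,j):i<j<i+d,\ w_i>w_j\}|+\sum_{w_j>w_{j+d}}j,\qquad
\Z(w)=\sum_{y<z}\MAJ(w|_{yz}),
\]
where $w|_{yz}$ is the subword formed by the letters $y$ and $z$. Thus
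$\MAJ_1=\MAJ$ and $\MAJ_n=\INV$.

The idea of letting later letters reorder the alphabet comes from Han. The
rotated orders below are his cyclic intervals \cite{HanThesis,Han94} in another
notation, and the order used for $\Z$ is implicit in \cite{Han92}. For another
uniform treatment of statistics on all of $\SM$, see \cite{GW}. What we add is a
condition on the orders under which the tail permutation can be prescribed.

Let $\tau$ be any permutation of $[m]$. Call a word $v$ a \emph{suffix} if the
set $W_v=\{u:uv\in\ST\}$ is nonempty. A letter of $[m]$ is \emph{free} for $v$ if
it occurs in $v$, and \emph{bound} otherwise. The bound letters are
$\tau_1,\ldots,\tau_p$ for some $p=p(v)$. Let $M-v$ be the multiset left when
the entries of $v$ are removed from $M$. Then $W_v$ consists of all arrangements
of $M-v$ in which the last occurrences of $\tau_1,\ldots,\tau_p$ come in this
order. There is no condition on the free letters.

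\begin{definition}
Suppose that a total order $\prec_v$ on $[m]$ is given for each suffix $v$. The
family is \emph{admissible} if, for every $v$, the bound letters form an
interval of $\prec_v$ on which $\prec_v$ is the usual order.
\end{definition}

\begin{lemma}\label{lem:key}
For every admissible family, the statistic
\[
S(w)=|\{(i,j):i<j,\ w_i\succ_v w_j\text{ for }v=w_{j+1}\ldots w_n\}|
\]
satisfies $\sum_{w\in\ST}q^{S(w)}=C_m$.
\end{lemma}

\begin{proof}
Let $v$ be a suffix of length $n-N$, let $p=p(v)$, and let $l_y$ be the
multiplicity of $y$ in $M-v$. Let $G_v$ be the generating function of the words
$u\in W_v$ by the number of pairs counted by $S(uv)$ that have $j\le N$. We show
by induction on $N$ that $G_v$ equals
\[
H_v=C_p\,\frac{[N]_q!}{[b_p]_q!\prod_{y\text{ free}}[l_y]_q!}.
\]
The empty suffix then gives the lemma. For $N=0$ both sides are $1$.

For $N>0$, the possible last letters of $u$ are the free letters $y$ with
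$l_y>0$ and, if $p>0$, the letter $\tau_p$. Summing over these letters and using
the induction hypothesis, we get $G_v=\sum_y q^{\sigma(y)}H_{yv}$, where
$\sigma(y)$ is the number of elements of $M-v$ that are $\succ_v y$. By
\eqref{eq:C},
\[
H_{yv}=\frac{[l_y]_q}{[N]_q}H_v\quad(y\text{ free}),\qquad
H_{\tau_pv}=q^{-g_p}\frac{[b_p]_q}{[N]_q}H_v .
\]
List the elements of $M-v$ in decreasing order for $\prec_v$, and give them the
weights $1,q,\ldots,q^{N-1}$. The copies of a free letter $y$ have total weight
$q^{\sigma(y)}[l_y]_q$. By admissibility the $b_p$ bound elements are adjacent
in the list, and $g_p$ of them precede the first $\tau_p$. So their total weight
is $q^{\sigma(\tau_p)-g_p}[b_p]_q$. All the weights add up to $[N]_q$, and hence
$G_v=H_v$.
\end{proof}

For $1\le c<m$, let $<_c$ be the rotated order
\[
c+1<_c\cdots<_c m<_c 1<_c\cdots<_c c,
\]
and for $c\ge m$ let it be the usual order. In all cases
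\[
\chi(y>_c z)=\chi(y>z)+\chi(z>c)-\chi(y>c).
\]
Given any word $w$ with letters in $[m]$ and a sequence $x$ of positive integers
of the same length, let $S_x(w)$ count the pairs $i<j$ with $w_i>_{x_j}w_j$.
Summing the last identity over $i\le j$ gives
\begin{equation}\label{eq:S}
S_x(w)=\INV(w)+\sum_{w_j>x_j}j-|\{(i,j):i\le j,\ w_i>x_j\}|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
Take $x_j=w_{j+d}$. The last term of \eqref{eq:S} then removes the inversions
whose positions differ by at least $d$, so $S_x(w)=\MAJ_d(w)$. The number $x_j$
is determined by $v=w_{j+1}\ldots w_n$, and it is either $m$ or a free letter.
As $\tau$ is consecutive, the bound letters form an interval of integers, and
rotating at $x_j$ does not cut it. Thus Lemma \ref{lem:key} applies to $\MAJ_d$,
and in particular to $\MAJ$ and $\INV$.

For $\Z$, let $\prec_v$ have the bound letters at the bottom, in their usual
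order. Above them put the free letters, ranking a letter higher the earlier it
first occurs in $v$. This family is admissible. For $y<z$ we have $y\succ_v z$
exactly when $v|_{yz}$ begins with $y$. So on $\{y,z\}$ the order $\prec_v$
agrees with $<_c$, where $c$ is the first letter of $v|_{yz}$, or $m$ if there is
none. By the case $d=1$ of the identity $S_x=\MAJ_d$, applied to $w|_{yz}$, the
pairs with $\{w_i,w_j\}=\{y,z\}$ contribute $\MAJ(w|_{yz})$ to $S(w)$. Hence
$S=\Z$, and Lemma \ref{lem:key} applies again.
\end{proof}

\begin{example}
Let $w=132123$. For $j=2,\ldots,6$ the orders used for $\Z$, written from bottom
to top, are $312$, $321$, $132$, $123$, $123$. These positions contribute
$1,1,2,1,0$ to $S(w)$, and indeed $\Z(w)=\MAJ(1212)+\MAJ(1313)+\MAJ(3223)=5$.
\end{example}

\begin{remark}
The argument for $\Z$ works for every $\tau$, consecutive or not.
\end{remark}

\section{Equidistribution of {\large INV}, $r$-{\large MAJ} and {\large DEN} on
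$\PM$}\label{sec:den}
From now on $\tau=12\ldots m$. Rawlings' statistic \cite{Rawlings1,Rawlings2} is
\[
\rMAJ(w)=|\{(i,j):i<j,\ w_j<w_i<w_j+r\}|+\sum_{w_j\ge w_{j+1}+r}j .
\]
An \emph{excedance} of $w\in\SM$ is a position $i$ with $w_i>a_i$, and $\exc(w)$
is the number of excedances. Let $\Ine(w)$ count the pairs $i<j$ of excedances
with $w_i\ge w_j$, together with the pairs $i<j$ of non-excedances with
$w_i>w_j$. Denert's statistic \cite{Denert,FZ,Han94} is
\[
\DEN(w)=\sum_{w_i>a_i}i+\Ine(w).
\]
The \emph{height} of a letter $y$ is $h(y)=1+k_1+\cdots+k_{y-1}$. We need a known
identity (see \cite{CSZ}), which has a quick proof.

\begin{lemma}\label{lem:inv}
For $w\in\SM$ we have
\[
\INV(w)-\Ine(w)=\sum_{w_i>a_i}\bigl(h(w_i)-i\bigr)
=|\{(i,j):i\le j,\ w_i>a_j\}|.
\]
\end{lemma}

\begin{proof}
If $(i,j)$ is an inversion and $i$ is not an excedance, then
$w_j<w_i\le a_i\le a_j$. So these inversions are exactly the pairs of
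non-excedances counted by $\Ine$. Now let $i$ be an excedance. Since $w$ has
$h(w_i)-1$ letters smaller than $w_i$, the number of inversions $(i,j)$ is
\[
h(w_i)-1-|\{j<i:w_j<w_i\}|=h(w_i)-i+|\{j<i:w_j\ge w_i\}|.
\]
Each $j$ in the last set is an excedance, because $w_j\ge w_i>a_i\ge a_j$.
Summing over $i$ gives the first equality. The second holds because $w_i>a_j$ is
equivalent to $j<h(w_i)$.
\end{proof}

\begin{proposition}\label{prop:den}
Both $\rMAJ$ and $\DEN$ have generating function $C_m$ on $\PM$.
\end{proposition}

\begin{proof}
By \eqref{eq:S}, the choice $x_j=w_{j+1}+r-1$ gives $S_x=\rMAJ$. By \eqref{eq:S}
and Lemma \ref{lem:inv}, the choice $x_j=a_j$ gives $S_x=\DEN$. In both cases
$x_j$ is determined by $v=w_{j+1}\ldots w_n$. The bound letters are $1,\ldots,p$,
so Lemma \ref{lem:key} applies provided that $x_j\ge p$. Now $w_{j+1}\ge p$
because $w_{j+1}$ is free or equals $m$, and $a_j\ge p$ because all copies of
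$1,\ldots,p$ lie in the first $j$ positions.
\end{proof}

\section{Equidistribution of (des,\,{\large MAJ}) and (exc,\,{\large DEN}) on
$\PM$}\label{sec:exc}
Put $E_x(w)=|\{j:w_j>x_j\}|$. We pass from one pair to the other by sorting $x$.
The elementary step is Han's transposition \cite{Han94}, which also underlies the
proof in \cite[Section 8]{Liu22}. We do not need the decomposition algorithm
built on it.

\begin{lemma}\label{lem:swap}
Let $x'$ arise from $x$ by exchanging $x_j$ and $x_{j+1}$, where
$\{x_j,x_{j+1}\}=\{c,c'\}$ and $c<c'\le m$. Put $I=\{c+1,\ldots,c'\}$. Let $w'$
arise from $w$ by exchanging $w_j$ and $w_{j+1}$ if exactly one of them lies in
$I$, and let $w'=w$ otherwise. Then $(E_{x'},S_{x'})(w')=(E_x,S_x)(w)$.
\end{lemma}

\begin{proof}
The map $w\mapsto w'$ is an involution, so we may assume $x_j=c$. If neither
letter lies in $I$, then $E$ and all three terms of \eqref{eq:S} are unchanged.
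If both do, then $j+1$ replaces $j$ in the set $\{i:w_i>x_i\}$. So $E$ is
unchanged, while the sum and the subtracted count in \eqref{eq:S} each grow by
$1$.

If exactly one does, the two letters move together with their entries of $x$.
Thus $E$ is unchanged, and the only change in $S$ is that $\chi(w_j>_{c'}w_{j+1})$
is replaced by $\chi(w_{j+1}>_c w_j)$. Both equal $\chi(w_j\in I)$, since $I$ is
a top segment of $<_{c'}$ and a bottom segment of $<_c$.
\end{proof}

\begin{proposition}\label{prop:exc}
The pairs $(\des,\MAJ)$ and $(\exc,\DEN)$ are equidistributed on $\PM$.
\end{proposition}

\begin{proof}
For $w\in\PM$ put $\mu_j=\max(w_1,\ldots,w_j)$ and $x_j=\min(\mu_j,w_{j+1})$.
Then $x$ is the result of one left-to-right pass of bubble sort on $w$, so it is
a rearrangement of $M$. For $i\le j$, the conditions $w_i>x_j$ and $w_i>w_{j+1}$
are equivalent. Hence $(E_x,S_x)(w)=(\des,\MAJ)(w)$ by \eqref{eq:S}. If
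$v=w_{j+1}\ldots w_n$, then $\mu_j=\max(M-v)$. So $x_j$ is determined by $v$, and
$x_j\ge p(v)$.

Let $x^{(l)}$ be $x$ with its first $l$ entries sorted into weakly increasing
order, and let $F_l(w)=(E_{x^{(l)}},S_{x^{(l)}})(w)$. Then $F_1=(\des,\MAJ)$, and
$F_n=(\exc,\DEN)$ because $x^{(n)}=a_1\ldots a_n$. It suffices to show, for
$2\le l\le n$ and each suffix $v$ of length $n-l$, that $F_{l-1}$ and $F_l$ are
equidistributed on $\{uv:u\in W_v\}$.

On this set $x_l,\ldots,x_n$ are constant, and hence so is the multiset of the
other entries of $x$. Thus $x^{(l-1)}$ and $x^{(l)}$ are fixed sequences. The
second arises from the first by moving $x_l$ leftwards past larger entries, one
at a time. Apply Lemma \ref{lem:swap} to each move. The letters of $I$ exceed
$x_l\ge p(v)$, so they are free. The involution $w\mapsto w'$ therefore changes
neither $v$ nor the subword of bound letters, and so it preserves our set.
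\end{proof}

\section{Equidistribution of (mstc,\,{\large INV}) and (des,\,{\large MAJ}) on
$\PM$}\label{sec:mstc}
Give the entries of $w\in\SM$ the \emph{values} $1,\ldots,n$ by numbering first
the $1$'s from left to right, then the $2$'s, and so on. The entry of value $i$
is a copy of $a_i$. Let $c_i$ be the number of smaller letters to its right, so
that $\INV(w)=c_1+\cdots+c_n$. Read $c_1,\ldots,c_n$ with a counter that starts
at $0$ and goes up by $1$ whenever the number read exceeds it. The final state of
the counter is $\mstc(w)$. This is the statistic of Skandera \cite{Skandera} and
Carnevale \cite{Carnevale}, in the form used in \cite{Liu22}.

We use the insertion method of Carlitz \cite{Carlitz} and Rawlings
\cite{Rawlings2}, directly on words. A more general form of the descent count
below appears in \cite{HWY}.

\begin{proposition}\label{prop:mstc}
The pairs $(\mstc,\INV)$ and $(\des,\MAJ)$ are equidistributed on $\PM$.
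\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let $M'$ be $M$ without
its $m$'s, $N=n-k_m$ and $k=k_m-1$. A word of $\PM$ arises from a unique
$u\in\mathcal P_{M'}$ by inserting $k$ copies of $m$ anywhere and then appending
one more. The appended letter affects none of the four statistics. So it is
enough to prove the following for each of the two pairs: if the pair equals
$(e,f)$ on $u$, then the insertions correspond bijectively to the sequences
$N\ge\lambda_1\ge\cdots\ge\lambda_k\ge0$ in such a way that the pair becomes
\[
(e+s,\ f+\lambda_1+\cdots+\lambda_k),\qquad\text{where }
s=|\{i:\lambda_i\ge e+i\}|.
\]

For $(\mstc,\INV)$, let $\lambda_i$ count the smaller letters to the right of the
$i$th $m$. The insertion appends $\lambda$ to $c_1,\ldots,c_N$, and the counter
goes up exactly at $\lambda_1,\ldots,\lambda_s$.

For $(\des,\MAJ)$, number the gaps of $u$ by $0,\ldots,N$ from the left. Call gap
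$g$ \emph{falling} if $g$ is a descent or $g=N$, and \emph{rising} otherwise. Let
$\delta(g)$ be the number of descents that are at least $g$. Each $m$ put in a
falling gap keeps $\des$ and adds $\delta(g)$ to $\MAJ$. These amounts are
$0,\ldots,e$, once each. A single $m$ put in a rising gap adds $1$ to $\des$ and
$g+1+\delta(g)$ to $\MAJ$. This is $e$ plus the number of rising gaps up to and
including $g$, so these amounts are $e+1,\ldots,N$, once each.

Perform an insertion in two stages. First put one $m$ in each rising gap that is
to be used, say those with amounts $\ell_1>\cdots>\ell_s$. This adds $s$ to
$\des$. It adds $\sum_i\ell_i+\binom s2$ to $\MAJ$, since each new letter also
shifts the new descents to its right. Put $\lambda_i=\ell_i+i-1$ for $i\le s$.
Then put the other $k-s$ copies in falling gaps of the new word, and let
$\lambda_{s+1}\ge\cdots\ge\lambda_k$ be their amounts. For a given $s$ we obtain,
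once each, the sequences with
\[
N\ge\lambda_1\ge\cdots\ge\lambda_s\ge e+s\ge\lambda_{s+1}\ge\cdots\ge\lambda_k\ge0.
\]
These are exactly the sequences with $|\{i:\lambda_i\ge e+i\}|=s$.
\end{proof}

\section{Equidistribution of (des,\,{\large MAK},\,{\large MAD}) and
(exc,\,{\large DEN},\,{\large INV}) on $\PM$}\label{sec:mak}
A descent $j$ has \emph{top} $w_j$ and \emph{bottom} $w_{j+1}$. Let
$\mathrm{Dtop}(w)$ be the sum of the heights of the descent tops, and
$\mathrm{Dbot}(w)$ the sum of the values of the descent bottoms. Put
\[
\Res(w)=|\{(i,j):i<j,\ w_j\ge w_i>w_{j+1}\}|.
\]
This is the right embracing sum of \cite{CSZ,Liu22}. Indeed, a decreasing run
from $z$ down to $z'$ has one descent $j$ with $w_j\ge y>w_{j+1}$ if $z\ge y>z'$,
and none otherwise. The statistics of Foata and Zeilberger \cite{FZ} and of
Clarke, Steingr\'{\i}msson and Zeng \cite{CSZ} are
\[
\MAK=\mathrm{Dbot}+\Res,\qquad \MAD=\mathrm{Dtop}-\mathrm{Dbot}+\Res .
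\]
We encode both triples by the same data. The encodings are word versions of those
of Fran\c{c}on and Viennot \cite{FV} and of Foata and Zeilberger \cite{FZ}, and
the idea of matching them is from \cite{CSZ}. As in \cite[Section 9]{Liu22}, we
use that $w\in\PM$ if and only if, for every $y$, no smaller letter follows the
last $y$.

\begin{proposition}\label{prop:mak}
The triples $(\des,\MAK,\MAD)$ and $(\exc,\DEN,\INV)$ are equidistributed on
$\PM$.
\end{proposition}

\begin{proof}
Fix $B\subseteq[n]$ and nonnegative integers $\alpha_y,\beta_y$ with
$\alpha_y+\beta_y=k_y$ and $\sum_y\alpha_y=|B|$. Let $\mathcal D$ be the set of
words in $\PM$ whose descent bottoms have value set $B$ and in which each $y$ is
a descent top $\alpha_y$ times. Let $\mathcal E$ be the set of words in $\PM$
whose set of excedances is $B$ and in which each $y$ occupies $\alpha_y$
positions of $B$. By the definitions and Lemma \ref{lem:inv}, the first triple on
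$\mathcal D$ and the second on $\mathcal E$ both have the form
\[
\Bigl(|B|,\ \ \sum_{i\in B}i+R,\ \ \sum_y\alpha_yh(y)-\sum_{i\in B}i+R\Bigr),
\]
with $R=\Res$ and $R=\Ine$ respectively. It remains to compare these two.

Put $\eta_y=|\{i\in B:a_i<y\}|-\sum_{z<y}\alpha_z$, so that
$\eta_1=\eta_{m+1}=0$. On $\mathcal D$ this number counts the $j$ with
$w_j\ge y>w_{j+1}$, and on $\mathcal E$ it counts the $j$ with $w_j\ge y>a_j$. We
may therefore assume $\eta_y\ge\alpha_y$ for all $y\in[m]$, since otherwise both
sets are empty. A \emph{code} consists of the following, for each $y\in[m]$:
\begin{itemize}
\item a set $A_y$ of $\alpha_y$ numbers from $\{0,\ldots,\eta_y-1\}$;
\item a multiset $A'_y$ of $\beta_y$ numbers from $\{0,\ldots,\eta_y\}$, with
$0\in A'_y$.
\end{itemize}
We put each of $\mathcal D$ and $\mathcal E$ in bijection with the codes, so that
$R$ becomes the sum of all the numbers in the code.

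\medskip\noindent\emph{The set $\mathcal D$.}
Append $\infty$ to $w$, and obtain $w^{(y)}$ by replacing each maximal factor of
letters $\ge y$ by a star. Thus $w^{(1)}=\ast$ and $w^{(m+1)}=w\ast$. The word
$w^{(y)}$ has $\eta_y+1$ stars, which we number $0,\ldots,\eta_y$ from the right.
To get $w^{(y+1)}$, we substitute for each star a nonempty word in $y$ and $\ast$
with no two adjacent stars, the word for star $0$ ending in a star. Conversely,
any series of such substitutions that uses $k_y$ copies of each $y$ and finishes
with one star comes from a unique $w\in\SM$.

A copy of $y$ is a descent top exactly when it ends its substituted word, and a
descent bottom exactly when it immediately follows a star. A copy placed in star
$e$ contributes, in the role of $w_i$, the amount $e-1$ to $\Res$ if it is a top
and $e$ if it is not. Let $A_y$ collect the contributions of the tops and $A'_y$
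those of the other copies. The condition for $\PM$ says that star $0$ receives a
$y$, that is, $0\in A'_y$.

Any choice of $A_y$ and $A'_y$ prescribes how many $y$'s each substituted word
has and whether it ends in a star, while $B$ prescribes which $y$'s follow a
star. So the choice is realized by exactly one substitution. That substitution
leaves $\eta_y+1-\alpha_y+|\{i\in B:a_i=y\}|=\eta_{y+1}+1$ stars, as the next
step requires. Hence every code occurs exactly once.

\medskip\noindent\emph{The set $\mathcal E$.}
Fill the positions of $B$ with $\alpha_y$ copies of $y$, for $y=1,\ldots,m$ in
turn. The positions available to $y$ are the vacant ones with $a_i<y$, and these
are the $\eta_y$ leftmost vacant positions of $B$. Number them
$0,\ldots,\eta_y-1$ from the left, and let $A_y$ be the set chosen. A copy in the
position numbered $e$ ends up with exactly $e$ letters $\ge y$ to its left in
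$B$.

Fill the positions outside $B$ with $\beta_y$ copies of $y$, for $y=m,\ldots,1$
in turn. At the turn of $y$, there are $\sum_{z\le y}\beta_z$ vacant positions.
They include all $\sum_{z<y}\beta_z-\eta_y$ positions $i\notin B$ with $a_i<y$.
So the available ones, those with $a_i\ge y$, are the rightmost $\eta_y+\beta_y$.
For each chosen position, record in $A'_y$ the number of positions to its right
that stay vacant. This identifies the choices with the multisets of $\beta_y$
numbers from $\{0,\ldots,\eta_y\}$. The positions that stay vacant receive the
smaller letters, so the numbers recorded in the two fillings add up to $\Ine(w)$.

Finally, $0\in A'_y$ means that $y$ takes the rightmost vacant position
$j\notin B$. In that case each position $i>j$ holds a larger letter. This is
clear for $i\notin B$, and for $i\in B$ we have $w_i>a_i\ge a_j\ge y$.
Conversely, suppose that the last $y$ is in position $j$ and no smaller letter
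follows it. Then all letters $\le y$ lie in the first $j$ positions, so
$a_j\ge y$. Hence $j\notin B$, and $j$ was the rightmost vacant position. Thus
the condition for $\PM$ is again that $0\in A'_y$ for every $y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:M} and \ref{thm:EM}]
Section \ref{sec:key}, with $\tau=12\ldots m$, and Proposition \ref{prop:den}
show that $\INV$, $\MAJ$, $\MAJ_d$, $\Z$, $\rMAJ$ and $\DEN$ all have generating
function $C_m$ on $\PM$. Proposition \ref{prop:mak} matches $\MAK$ with $\DEN$
and $\MAD$ with $\INV$, which proves Theorem \ref{thm:M}. Theorem \ref{thm:EM}
follows from Propositions \ref{prop:exc}, \ref{prop:mstc} and \ref{prop:mak}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BW} A. Bj\"orner and M. L. Wachs, $q$-Hook length formulas for forests,
\emph{J. Combin. Theory Ser. A} 52 (1989), 165--187.
\bibitem{Carlitz} L. Carlitz, A combinatorial property of $q$-Eulerian numbers,
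\emph{Amer. Math. Monthly} 82 (1975), 51--54.
\bibitem{Carnevale} A. Carnevale, On some Euler-Mahonian distributions,
\emph{Electron. J. Combin.} 24 (2017), P3.27.
\bibitem{CSZ} R. J. Clarke, E. Steingr\'{\i}msson and J. Zeng, New Euler-Mahonian
statistics on permutations and words, \emph{Adv. in Appl. Math.} 18 (1997),
237--270.
\bibitem{Denert} M. Denert, The genus zeta function of hereditary orders in
central simple algebras over global fields, \emph{Math. Comp.} 54 (1990),
449--465.
\bibitem{Foata} D. Foata, On the Netto inversion number of a sequence,
\emph{Proc. Amer. Math. Soc.} 19 (1968), 236--240.
\bibitem{FZ} D. Foata and D. Zeilberger, Denert's permutation statistic is indeed
Euler-Mahonian, \emph{Stud. Appl. Math.} 83 (1990), 31--59.
\bibitem{FV} J. Fran\c{c}on and G. Viennot, Permutations selon leurs pics, creux,
doubles mont\'ees et double descentes, nombres d'Euler et nombres de Genocchi,
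\emph{Discrete Math.} 28 (1979), 21--35.
\bibitem{GW} J. Galovich and D. White, Recursive statistics on words,
\emph{Discrete Math.} 157 (1996), 169--191.
\bibitem{HanThesis} G.-N. Han, \emph{Calcul Denertien}, doctoral thesis,
Universit\'e Louis Pasteur, Strasbourg, 1992.
\bibitem{Han92} G.-N. Han, Une courte d\'emonstration d'un r\'esultat sur la
$Z$-statistique, \emph{C. R. Acad. Sci. Paris S\'er. I} 314 (1992), 969--971.
\bibitem{Han94} G.-N. Han, Une transformation fondamentale sur les
r\'earrangements de mots, \emph{Adv. Math.} 105 (1994), 26--41.
\bibitem{HWY} K. Huang, Y. Wen and S. H. F. Yan, Further refinements of
Euler-Mahonian statistics for multipermutations, arXiv:2601.20201.
\bibitem{Kadell} K. W. J. Kadell, Weighted inversion numbers, restricted growth
functions, and standard Young tableaux, \emph{J. Combin. Theory Ser. A} 40
(1985), 22--44.
\bibitem{Liu22} S.-H. Liu, Mahonian and Euler-Mahonian statistics for set
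partitions, arXiv:2202.02089.
\bibitem{Liu26} S.-H. Liu, Mahonian statistics on words with fixed weak
right-to-left minima and on permutations with a fixed descent set,
arXiv:2604.18979.
\bibitem{MacMahon} P. A. MacMahon, \emph{Combinatory Analysis}, Cambridge
University Press, 1915--1916.
\bibitem{Rawlings1} D. Rawlings, The $r$-major index, \emph{J. Combin. Theory
Ser. A} 31 (1981), 175--183.
\bibitem{Rawlings2} D. Rawlings, The $(q,r)$-Simon Newcomb problem, \emph{Linear
Multilinear Algebra} 10 (1981), 253--260.
\bibitem{Skandera} M. Skandera, An Eulerian partner for inversions, \emph{S\'em.
Lothar. Combin.} 46 (2001), B46d.
\bibitem{ZB} D. Zeilberger and D. M. Bressoud, A proof of Andrews' $q$-Dyson
conjecture, \emph{Discrete Math.} 54 (1985), 201--224.
\end{thebibliography}
\end{document}
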